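\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\sn}{\mathbb{S}^{N-1}}
\numberwithin{equation}{section}

\title[A short proof of nondegeneracy]{A short proof of the nondegeneracy of
positive solutions in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Ganguly and Sandeep: the
linearization of $-\De_{\bn}u-\la u=u^p$ at the positive radial finite energy
solution has an $N$ dimensional kernel in the hyperbolic space, and a trivial
kernel in geodesic balls. The proof consists of two Sturm comparisons and the
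positivity of one energy. It uses no uniqueness theorem, Morse index, perturbed
problem or sharp decay estimate.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the linearization, at a positive solution, of the problem
\begin{equation}\label{eq}
-\De_{\bn}u-\la u=|u|^{p-1}u,\qquad u\in H^1(\bn),
\end{equation}
where $\bn$ is the ball model of the hyperbolic space and $\De_{\bn}$ is its
Laplace--Beltrami operator. Throughout, $\la$ is real and
\begin{equation}\label{range}
N\ge2,\qquad p>1,\qquad (N-2)p\le N+2 .
\end{equation}

Mancini and Sandeep \cite{MS} proved that \eqref{eq} has a positive solution,
which up to isometries is radial and unique, in each of the cases
\begin{equation}\label{conditions}
\left.
\begin{array}{lll}
N\ge3, & p<\frac{N+2}{N-2}, & \la<\frac{(N-1)^2}{4},\\[3pt]
N\ge4, & p=\frac{N+2}{N-2}, & \frac{N(N-2)}4<\la<\frac{(N-1)^2}{4},\\[3pt]
N=2, & & \la<\frac{2(p+1)}{(p+3)^2}.
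\end{array}\right\}
\end{equation}
To a positive radial solution $U$ we associate the operator
\[
L\Phi=-\De_{\bn}\Phi-\la\Phi-pU^{p-1}\Phi .
\]
Its kernel was found in \cite{CFMS} for certain parameters for which $U$ is
explicit, and by Ganguly and Sandeep \cite{GS} in all the cases
\eqref{conditions}. Recent applications of their theorem can be found in
\cite{GG,LSW}.

The difficulty is to exclude radial functions from the kernel. In \cite{GS} the
equation is perturbed so that a radial kernel would force the Morse index of $U$
to be at least two. One must then construct a mountain pass solution of the
perturbed problem, which for critical $p$ needs the Brezis--Nirenberg estimates,
repeat the uniqueness proof of \cite{MS} for that problem, and apply the bound on
the Morse index of mountain pass points. This method goes back to Kabeya and
Tanaka \cite{KT}, and it is also behind the general nondegeneracy theorems of
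Shioji and Watanabe \cite{SW2}.

Our aim is a direct proof. Apart from elementary facts on ordinary differential
equations, it uses only interior elliptic regularity and the completeness of
spherical harmonics. It applies to any positive radial solution, so
\eqref{conditions} need not be assumed.

\begin{thm}\label{T1}
Let $U$ be a positive radial solution of \eqref{eq}, and let $\Phi_i=V_i(U)$,
where
\[
V_i=(1+|x|^2)\frac{\partial}{\partial x_i}
-2x_i\sum_{j=1}^Nx_j\frac{\partial}{\partial x_j},\qquad i=1,\dots,N.
\]
Then $\Phi_1,\dots,\Phi_N$ form a basis of the kernel of $L$ in $H^1(\bn)$.
\end{thm}

The same argument gives the second theorem of \cite{GS}, on the Dirichlet problem
in a geodesic ball $\Omega$:
\begin{equation}\label{ball}
-\De_{\bn}u-\la u=u^p,\quad u>0\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
Under \eqref{conditions} a solution of \eqref{ball} is radial and unique; see
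\cite{MS,GS}.

\begin{thm}\label{T2}
If $U$ is a radial solution of \eqref{ball} in a ball $\Omega$ of finite radius,
then the kernel of $L$ in $H^1_0(\Omega)$ is trivial.
\end{thm}

\begin{rem}
For $N=2$ the restriction on $\la$ in \eqref{conditions} is thus unnecessary for
nondegeneracy. It is remarked in \cite{GS} that both theorems persist at
$\la=\frac{(N-1)^2}4$, if $H^1(\bn)$ is replaced by the energy space of
\cite{MS}. For balls this is part of Theorem \ref{T2}. For $\bn$ we verify it in
Section \ref{limit}, which is not used elsewhere.
\end{rem}

Several ingredients come from earlier work. The substitution and the energy $E$
of Section \ref{radial} are those of Kwong and Li \cite{KL}, as adapted to $\bn$
in \cite{MS,GS}. The uniqueness proofs in this tradition, notably that of Shioji
and Watanabe \cite{SW1}, derive the sign of $E$ from the sign pattern of its
derivative, and compare two solutions through $E[v_2]-(v_2/v_1)^2E[v_1]$. Our
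function $X$ in \eqref{X} is half the first variation of this expression. We
linearize that one identity instead of running the whole uniqueness proof for a
perturbed equation. We also use a variable in which infinity lies at a finite
distance, so that a convexity argument replaces the sharp decay estimates.

For sums of powers in $\mathbb R^N$, Song and Zou \cite{SZ} and Liu, Liu, Song
and Zou \cite{LLSZ} recently proved nondegeneracy without using uniqueness. They
also rely on Pohozaev inequalities for the logarithmic derivative and on a
comparison function, within a longer spectral analysis. Our treatment of the
nonradial modes is the classical comparison with $U'$; see \cite{W,CGNT}.

\section{Notations and Preliminaries}\label{prelim}

We treat the two theorems together. Let $\Omega$ be the geodesic ball with centre
$0$ and radius $T\in(0,\infty]$. For $T=\infty$ this means $\Omega=\bn$ and
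$H^1_0(\Omega)=H^1(\bn)$. Let $U\in H^1_0(\Omega)$ be a positive radial solution,
and let $\Phi\in H^1_0(\Omega)$ satisfy $L\Phi=0$. By elliptic regularity
(\cite{BK} for critical $p$), $U$ and $\Phi$ are smooth in $\Omega$.

\medskip\noindent{\bf Polar coordinates.}
Write $x=\tanh(t/2)\,\theta$ with $0\le t<T$ and $\theta\in\sn$, and put
$\rho=\sinh^{N-1}t$. The volume element is $dv_{\bn}=\rho\,dt\,d\theta$, and
\[
\De_{\bn}=\partial_t^2+(N-1)\coth t\;\partial_t+\sinh^{-2}t\;\De_{\sn}.
\]
A prime denotes $d/dt$. Thus
\begin{equation}\label{U}
U''+(N-1)\coth t\;U'+\la U+U^p=0,\qquad U'(0)=0 .
\end{equation}

\medskip\noindent{\bf Modes.}
Let $Y$ be a real spherical harmonic of degree $k$, so that $-\De_{\sn}Y=\mu_kY$
with $\mu_k=k(k+N-2)$. We call $f(t)=\int_{\sn}\Phi(t,\theta)Y(\theta)\,d\theta$
a \emph{mode of degree $k$} of $\Phi$. It is smooth on $[0,T)$ and solves
\begin{equation}\label{f}
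f''+(N-1)\coth t\;f'+\Big(\la+pU^{p-1}-\frac{\mu_k}{\sinh^2t}\Big)f=0 .
\end{equation}
Differentiating \eqref{U} shows that $U'$ solves \eqref{f} with $k=1$. Both $g=U$
and $g=f$ satisfy
\begin{equation}\label{fin}
\int_0^T(g^2+g'^2)\,\rho\,dt<\infty .
\end{equation}
If $T<\infty$, then $U(T)=f(T)=0$, and by their equations $U$ and $f$ are $C^2$
up to $T$.

\begin{lem}\label{end}
Let $f$ be a mode of $\Phi$.
\begin{enumerate}
\item[(i)] If $\gamma<\frac{N-1}2$, then $U\sinh^\gamma t$ and $f\sinh^\gamma t$
tend to $0$ as $t\to T$.
\item[(ii)] If $T=\infty$ and $g$ is $U$ or $U'$, then
$\liminf_{t\to\infty}\rho\,|g'f-gf'|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $T=\infty$. For $g=U$ or $g=f$, \eqref{fin} shows that
$(\rho g^2)'$ is integrable on $(1,\infty)$. So $\rho g^2$ is bounded, which
gives (i). In particular $U$ is bounded, and then \eqref{U} shows that
\eqref{fin} also holds for $g=U'$. By the Cauchy--Schwarz inequality the
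functions in (ii) are integrable, and (ii) follows.
\end{proof}

\begin{lem}\label{dec}
We have $U'(t)<0$ for every finite $t\in(0,T]$.
\end{lem}

\begin{proof}
The function $H=U'^2+\la U^2+\frac2{p+1}U^{p+1}$ satisfies
$H'=-2(N-1)\coth t\;U'^2\le0$. Since $U\to0$ as $t\to T$, it follows that
$H\ge0$. At a zero of $U'$ in $[0,T)$ we therefore have $\la U+U^p>H/U\ge0$, and
so $U''<0$ by \eqref{U}. (At $t=0$ the equation reads $NU''+\la U+U^p=0$.) Hence
$U'$ is negative for small $t>0$ and cannot have a first zero in $(0,T)$. If
$T<\infty$, then $U'(T)\ne0$ by uniqueness for the Cauchy problem.
\end{proof}

\section{Radial Nondegeneracy}\label{radial}

This section contains the main step.

\begin{thm}\label{rad}
Every mode $f$ of degree $0$ vanishes identically.
\end{thm}

Put $\alpha=\frac{2(N-1)}{p+3}$ and $\beta=\alpha(p-1)$. By \eqref{range},
\begin{equation}\label{ab}
0<\alpha<\tfrac{N-1}2,\qquad 0<\beta\le2,\qquad 2\alpha+\tfrac\beta2=N-1 .
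\end{equation}
We introduce
\[
s=-\int_t^T\sinh^{-\beta/2}\tau\,d\tau,\qquad
v=U\sinh^\alpha t,\qquad w=f\sinh^\alpha t .
\]
The integral converges even if $T=\infty$. As $t$ increases from $0$ to $T$, the
variable $s$ increases from some $a\in[-\infty,0)$ to $0$. By Lemma
\ref{end}(i),
\begin{equation}\label{zero}
v\to0\quad\text{and}\quad w\to0\qquad\text{as }s\to0 .
\end{equation}
A dot denotes $\frac d{ds}=\sinh^{\beta/2}t\,\frac d{dt}$. Using \eqref{ab} and
$\alpha+\beta=\alpha p$, we compute
\begin{align*}
\dot v&=\sinh^{\alpha+\beta/2}t\;\big(U'+\alpha\coth t\;U\big),\\
\ddot v&=\sinh^{\alpha p}t\;\Big(U''+(N-1)\coth t\;U'+\alpha(N-1-\alpha)U
+\frac{\alpha(N-2-\alpha)}{\sinh^2t}\,U\Big),
\end{align*}
and likewise for $w$. So \eqref{U} and \eqref{f} become
\begin{equation}\label{vw}
\ddot v+Gv+v^p=0,\qquad \ddot w+Gw+pv^{p-1}w=0,
\end{equation}
where
\[
G=A\sinh^\beta t+B\sinh^{\beta-2}t,\qquad
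A=\la-\alpha(N-1-\alpha),\qquad B=\alpha(\alpha+2-N).
\]
Define the auxiliary energy
\[
E=\dot v^2+Gv^2+\tfrac2{p+1}v^{p+1}.
\]
With $\kappa=\frac{p-1}{p+1}$, the equation for $v$ gives
\begin{equation}\label{E}
\dot E=\dot G\,v^2,\qquad
\frac d{ds}\Big(\frac{\dot v}v\Big)=-\frac E{v^2}-\kappa v^{p-1}.
\end{equation}

\begin{prop}\label{pos}
$E>0$ on $(a,0)$.
\end{prop}

This is proved in Section \ref{energy}.

\begin{proof}[\bf Proof of Theorem \ref{rad}]
Consider the Wronskian
\[
W=\dot vw-v\dot w=\rho\,(U'f-Uf').
\]
By \eqref{vw}, $\dot W=(p-1)v^pw$. Set
\begin{equation}\label{X}
X=\frac{\dot W}{p+1}-\frac{\dot v}v\,W=\kappa v^pw-\frac{\dot v}v\,W .
\end{equation}
From \eqref{E} and $p-1=\kappa(p+1)$ we obtain the key identity
\begin{equation}\label{key}
\dot X=\kappa v^{p-1}\big[\,p\dot vw+v\dot w-(p+1)\dot vw+W\,\big]+\frac E{v^2}W
=\frac E{v^2}\,W .
\end{equation}

Suppose $f\not\equiv0$. Then $\dot W\not\equiv0$, so after replacing $f$ by $-f$
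if necessary, the set $\{W>0\}\subset(a,0)$ is not empty. Let $(s_1,s_2)$ be one
of its components. By \eqref{key} and Proposition \ref{pos}, $X$ is strictly
increasing on $(s_1,s_2)$.

At the left end $X$ is nonnegative. Indeed, if $s_1>a$, then $W(s_1)=0$ and
$\dot W(s_1)\ge0$, so $X(s_1)\ge0$. If $s_1=a$, then $X\to0$ as $s\to a$, because
as $t\to0$ we have $v^pw\to0$, $\dot v/v=O(t^{\beta/2-1})$ and $W=O(t^{N-1})$.

Hence $X\ge2\delta$ near $s_2$, for some $\delta>0$. If $s_2<0$, then $W(s_2)=0$
and $\dot W(s_2)\le0$, so $X(s_2)\le0$, which is impossible. Thus $s_2=0$, and
\eqref{zero} and \eqref{X} give
\begin{equation}\label{low}
-\frac{\dot v}v\,W\ge\delta\qquad\text{for $s$ near }0 .
\end{equation}
In particular $v$ is decreasing near $0$. Also $W\to0$ along a sequence
$s_n\to0$, by Lemma \ref{end}(ii) if $T=\infty$ and by the boundary condition if
$T<\infty$. Using \eqref{zero} again, we get for $s$ near $0$
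\[
W(s)\le(p-1)\int_s^0v^p|w|\le v(s)\int_s^0(p-1)v^{p-1}|w|\le|s|\,v(s).
\]
Now \eqref{low} yields $-\dot v\ge\delta/|s|$ near $0$. Integrating, we find
$v\to-\infty$, a contradiction.
\end{proof}

\section{Proof of Theorems}\label{proofs}

Theorems \ref{T1} and \ref{T2} are proved together, in three steps.

\medskip\noindent{\bf Step 1.}
{\it If $T=\infty$, the $\Phi_i$ are linearly independent elements of the kernel
of $L$ in $H^1(\bn)$.}

\smallskip
Since $dt/d|x|=2/(1-|x|^2)$, we have
\begin{equation}\label{Phi}
\Phi_i=(1-|x|^2)\,\theta_i\,\frac{dU}{d|x|}=2U'(t)\,\theta_i .
\end{equation}
The $\theta_i$ form a basis of the spherical harmonics of degree $1$, and $U'$
solves \eqref{f} with $k=1$. So the smooth functions $\Phi_i$ are linearly
independent and satisfy $L\Phi_i=0$. They lie in $H^1(\bn)$ because $U'$
satisfies \eqref{fin}, as shown in the proof of Lemma \ref{end}.

\medskip\noindent{\bf Step 2.}
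{\it If $f\not\equiv0$ is a mode of degree $k\ge1$, then $T=\infty$, $k=1$, and
$f$ is a multiple of $U'$.}

\smallskip
Let $z=-U'$, which is positive by Lemma \ref{dec}, and let $K=\rho\,(f'z-fz')$.
By \eqref{f},
\begin{equation}\label{K}
K'=(\mu_k-\mu_1)\,\frac{\rho fz}{\sinh^2t}.
\end{equation}
After a change of sign if necessary, let $(t_1,t_2)$ be a component of
$\{f>0\}\subset(0,T)$. We have $K(t_1)\ge0$, since either $t_1=0$ and
$\rho(t_1)=0$, or $f(t_1)=0\le f'(t_1)$. So $K$ is nonnegative and nondecreasing
on $(t_1,t_2)$.

If $t_2$ were finite, we would have $f(t_2)=0$, and $f'(t_2)<0$ by uniqueness for
the Cauchy problem. As $z(t_2)>0$, this would give $K(t_2)<0$. Hence
$t_2=T=\infty$, and Lemma \ref{end}(ii) forces $K\equiv0$ on $(t_1,\infty)$. Then
$k=1$ by \eqref{K}, and $f=cz$ on $(t_1,\infty)$ for a constant $c$. Since $f$
and $z$ solve the same linear equation, $f=cz$ on $(0,\infty)$.

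\medskip\noindent{\bf Step 3.} {\it Conclusion.}

\smallskip
The spherical harmonics are complete in $L^2(\sn)$, so $\Phi$ is determined by
its modes. If $T<\infty$, all modes vanish by Theorem \ref{rad} and Step 2. Thus
$\Phi=0$, which is Theorem \ref{T2}. If $T=\infty$, the same two results give
$\Phi=U'(t)\sum_ic_i\theta_i$ with constants $c_i$. Together with \eqref{Phi} and
Step 1, this is Theorem \ref{T1}. \qed

\section{The Auxiliary Energy}\label{energy}

\begin{proof}[\bf Proof of Proposition \ref{pos}]
First, $E$ is positive at points arbitrarily close to $s=0$. Otherwise
\eqref{E} and \eqref{zero} would give
$\frac{d^2}{ds^2}\log v\ge-\kappa v^{p-1}\ge-1$ on some interval
$(-\varepsilon,0)$. Then $\log v+s^2/2$ would be convex on this bounded interval,
hence bounded below, contrary to \eqref{zero}.

Now regard $E$ as a function of $t$. By \eqref{E}, $E'$ has the sign of $G'$,
which is the sign of
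\[
\ell(t)=\beta A\sinh^2t+(\beta-2)B .
\]
Fix $t_0\in(0,T)$. If $\ell\le0$ on $(t_0,T)$, then $E$ is nonincreasing there,
and $E(t_0)>0$ by the first paragraph. So assume that $\ell(t_1)>0$ for some
$t_1\in(t_0,T)$.

If $N=2$, then $B=\alpha^2>0$. As $\beta\le2$, the inequality $\ell(t_1)>0$
forces $A>0$. Thus $G>0$, and $E>0$ by its definition.

If $N\ge3$, then $\alpha<\frac{N-1}2\le N-2$, so $B<0$ and $\ell(0)\ge0$. Since
$\ell$ is an affine function of $\sinh^2t$, it is positive on $(0,t_1]$, and $E$
is strictly increasing there. As $t\to0$,
\[
E=O(t^{2\alpha+\beta-2})=O(t^{N-3+\beta/2})\to0 .
\]
Hence $E(t_0)>0$.
\end{proof}

This completes the proofs of Theorems \ref{T1} and \ref{T2}.

\section{The Limiting Case}\label{limit}

Let $\la=\frac{(N-1)^2}4$, and let $\mathcal H$ be the completion of
$C_c^\infty(\bn)$ for the norm given by
$\|u\|^2=\int_{\bn}(|\nabla_{\bn}u|^2-\la u^2)\,dv_{\bn}$. The
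Poincar\'e--Sobolev inequality \cite{MS} states that, under \eqref{range},
$\|u\|_{L^{p+1}}\le C\|u\|$ for $u\in C_c^\infty(\bn)$. Thus
$\mathcal H\subset L^{p+1}(\bn)$.

\begin{prop}
For this $\la$, Theorem \ref{T1} holds with $\mathcal H$ in place of $H^1(\bn)$,
both for $U$ and for the kernel.
\end{prop}

\begin{proof}
The function space was used only for local regularity, for Lemma \ref{end}, and
in showing that it contains the $\Phi_i$. We check these three points.

Write $\hat u=\sqrt\rho\,u$ and $c_N=\frac{(N-1)(N-3)}4$. For
$u\in C_c^\infty(\bn)$, an integration by parts gives
\begin{equation}\label{norm}
\begin{split}
\|u\|^2={}&\int_{\{t<1\}}\big(|\nabla_{\bn}u|^2-\la u^2\big)\,dv_{\bn}
+\frac{(N-1)\coth1}2\int_{\sn}\hat u(1,\theta)^2\,d\theta\\
&+\int_1^\infty\!\!\int_{\sn}\Big((\partial_t\hat u)^2
+\frac{|\nabla_\theta\hat u|^2+c_N\hat u^2}{\sinh^2t}\Big)\,d\theta\,dt .
\end{split}
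\end{equation}
The only negative terms are the one with $\la$ and, if $N=2$, the one with $c_N$.
By H\"older's inequality both are bounded in absolute value by
$C\|u\|_{L^{p+1}}^2$. So $\|u\|^2$ controls each of the other terms. In
particular $\mathcal H\subset H^1_{\rm loc}$, which gives local regularity.
Moreover, for $g=U$ and for every mode $g=f$,
\begin{equation}\label{hat}
\hat g'\in L^2(1,\infty),\qquad\text{hence}\qquad
\hat g=O(\sqrt t)\quad\text{and}\quad\hat g/t\in L^2(1,\infty),
\end{equation}
the last by Hardy's inequality. This proves Lemma \ref{end}(i).

By \eqref{U}, $\hat U''=(c_N\sinh^{-2}t-U^{p-1})\hat U$, and the right side
decays exponentially. Since $\sqrt\rho\,U'=\hat U'-\frac{N-1}2\coth t\;\hat U$,
it follows that \eqref{hat} also holds for $g=U'$. So for $g=U$ and $g=U'$ the
function $\rho\,(g'f-gf')/t=(\hat g'\hat f-\hat g\hat f')/t$ is integrable on
$(1,\infty)$. This proves Lemma \ref{end}(ii).

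Finally, let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. By \eqref{Phi}, \eqref{norm} and \eqref{hat} with $g=U'$, the
functions $\chi(t/n)\Phi_i$ form a Cauchy sequence in $\mathcal H$. Hence
$\Phi_i\in\mathcal H$.
\end{proof}

\end{document}
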